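\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\title{A unique monoidal Grothendieck construction\\ for $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Mul}{\operatorname{Mul}}
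\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\Un}{\operatorname{Un}}
\newcommand{\Fin}{\mathrm{Fin}_*}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAT}{\widehat{\mathrm{Cat}}}
\newcommand{\bCat}{\mathbf{Cat}}
\newcommand{\bCAT}{\widehat{\mathbf{Cat}}}
\newcommand{\Cocart}{\mathrm{Cocart}}
\newcommand{\bCocart}{\mathbf{Cocart}}
\newcommand{\coCart}{\mathrm{coCart}}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbf E}
\newcommand{\V}{\mathbf V}
\newcommand{\N}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sL}{\mathsf L}
\newcommand{\pend}{\unskip\nobreak\hfill$\triangleleft$}
\newcommand{\introsub}[1]{\subsection*{#1}\addcontentsline{toc}{subsection}{#1}}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 1$, we prove that unstraightening over $(\infty,n)$-categories is an equivalence of lax symmetric monoidal $(\infty,n+1)$-functors, taking Day convolution to the product of fibrations, and that the space of such equivalences is contractible. Ramzi's monoidal Grothendieck construction is the part of the case $n=2$ that is visible on $(\infty,1)$-categories. We deduce our result from a rigidity theorem: the higher functoriality and the monoidal structure are both forced by the induced functor on homotopy categories. We also show that Ramzi's two ways of unstraightening a lax monoidal functor agree, over any $\infty$-operad.
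\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
\introsub{Overview}

This paper extends the monoidal Grothendieck construction to $(\infty,n)$-categories, makes it natural in non-invertible cells of every dimension, and shows that it is unique.

For an $\infty$-category $C$, unstraightening identifies $\Fun(C,\Cat)$ with the $\infty$-category $\coCart_C$ of cocartesian fibrations over $C$. Each side is a lax symmetric monoidal functor of $C$: the first by the universal property of presheaves, the second because fibrations can be multiplied. Ramzi \cite[Theorem A]{Ram} refines unstraightening to an equivalence between these lax symmetric monoidal $(\infty,1)$-functors. Section 5 of his paper leaves two problems open. One is to construct both sides, and the equivalence between them, as lax symmetric monoidal $(\infty,2)$-functors. The other is to prove that his two ways of unstraightening a lax monoidal functor agree.

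We solve the first problem in all dimensions at once. Let $\bCat_n$ be the $(\infty,n+1)$-category of small $(\infty,n)$-categories, and $\bCat_n^{\co}$ the result of reversing its $2$-cells. For $C\in\bCat_n$, let $\bCocart(C)$ be Nuiten's $(\infty,n)$-category of cocartesian fibrations over $C$ whose fibres are $(\infty,n-1)$-categories \cite{Nui}.

\begin{thmx}\label{thmA}
Let $n\geq1$. Day convolution (Definition \ref{def:day}) and the product of fibrations (Definition \ref{def:fib}) make
\[ C\mapsto\Fun(C,\bCat_{n-1})\qquad\text{and}\qquad C\mapsto\bCocart(C) \]
into lax symmetric monoidal $(\infty,n+1)$-functors $\bCat_n^{\co}\to\bCAT_n$. The space of equivalences of lax symmetric monoidal $(\infty,n+1)$-functors from the first to the second is contractible. The components of the unique equivalence are the unstraightening equivalences.
\end{thmx}

To recover Ramzi's theorem, take $n=2$, let $C$ range over $(\infty,1)$-categories, and discard the non-invertible higher cells in source and target (Proposition \ref{prop:recover}). Keeping the $2$-cells of the source gives the $(\infty,2)$-categorical statement he asks for (Remark \ref{rmk:two}).

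Theorem \ref{thmA} comes from the following rigidity result. We call a lax symmetric monoidal functor \emph{cocontinuous} if its values are cocomplete, and its transition functors and structure maps preserve weighted colimits in each variable.

\begin{thmx}\label{thmB}
Let $G\colon\bCat_n^{\co}\to\bCAT_n$ be an $(\infty,n+1)$-functor. Suppose there are equivalences $e_C\colon\Fun(C,\bCat_{n-1})\to G(C)$ such that $G(f)e_C\simeq e_{C'}f_!$ for each $f\colon C\to C'$, where $f_!$ is left Kan extension. No coherence between these homotopies is assumed. Then:
\begin{enumerate}
\item The space of cocontinuous lax symmetric monoidal structures on $G$ is contractible.
\item With this structure, $G$ is the initial cocontinuous lax symmetric monoidal functor $\bCat_n^{\co}\to\bCAT_n$.
\item The unique cocontinuous monoidal transformation from the Day functor to $G$ is an equivalence, and its components are homotopic to the $e_C$.
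\end{enumerate}
\end{thmx}

Evaluating Theorem \ref{thmA} on algebras gives a statement over a fixed base.

\begin{corx}\label{corC}
Let $\Oo$ be an $\infty$-operad and $C$ an $\Oo$-monoidal $(\infty,n)$-category. Unstraightening refines to an equivalence of $\Oo$-monoidal $(\infty,n)$-categories
\[ \Fun(C,\bCat_{n-1})\simeq\bCocart(C). \]
The source carries Day convolution. On the target, an operation $\phi\colon(x_1,\dots,x_k)\to x$ sends $(E_1,\dots,E_k)$ to the pushforward of $\prod_i E_i$ along $C_\phi\colon\prod_iC_{x_i}\to C_x$.
\end{corx}

Finally, we solve the second problem in the setting in which it was posed. Let $C$ be an $\Oo$-monoidal $\infty$-category. Straightening over $C^\otimes$ gives the \emph{microcosmic} equivalence between lax $\Oo$-monoidal functors $C\to\Cat$ and $\Oo$-monoidal fibrations over $C$ \cite[Theorem 2.1]{Ram}.

\begin{thmx}\label{thmD}
The $\Oo$-monoidal equivalence $\Fun(C,\Cat)\simeq\coCart_C$ of \cite[Theorem B]{Ram} induces the microcosmic equivalence on $\Oo$-algebras. It is natural with respect to restriction along lax $\Oo$-monoidal functors.
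\end{thmx}

This statement involves an identification between two models of Day convolution. We show that exactly one such identification commutes with change of operad and is the identity when $C$ is a point; see Theorem \ref{thm:comp}.

\introsub{Relation to other work}

The closest earlier result is \cite[Theorem A]{Ram}. We take from it the plan of deriving the monoidal structure from the cartesian product on the total category of fibrations. That idea goes back to Moeller and Vasilakopoulou \cite{MV} for ordinary categories, and appears for left fibrations in \cite{CH}. We comment on four other lines of work.
\begin{itemize}
\item Nuiten \cite{Nui} proves straightening for $(\infty,n)$-categories, and shows that it is uniquely natural for \emph{restriction}. His theorem is our main input. Theorem \ref{thmA} concerns the covariant functoriality and the monoidal structure.
\item The microcosmic equivalence is due to Lurie and Hinich \cite[Proposition A.2.1]{Hin15}. Haugseng and Nikolaus \cite[\S2.2]{HN} extend it to $(\infty,n)$-categories fibred over an $(\infty,1)$-category. Pratali \cite{Pra} treats operadic left fibrations. These results identify categories of algebras, whereas Theorem \ref{thmA} and Corollary \ref{corC} identify the monoidal structures themselves.
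\item The universal property of Day convolution is due to Im and Kelly \cite{IK}. Enriched $\infty$-categorical versions are in \cite{Hin23,Hei1}, and \cite{Hei1} shows that enriched presheaves form a symmetric monoidal functor of $\infty$-categories. We describe lax monoidal functors through a lax slice, following Hinich \cite{Hin20} and Winges \cite{Win}. The equivalence $\Phi$ of Section \ref{sec:comp} is close to Winges' theorem; what we add there is its uniqueness and its agreement with Ramzi's equivalence.
\item Without monoidal structures, Theorem \ref{thmB} is a form of the naturality of the Yoneda embedding. For $\infty$-categories this is proved in \cite{HHLN,RamY}, and $(\infty,2)$-categorically in \cite{BM,Len}. We borrow two ideas from these papers: to pass to representables and appeal to rigidity, and to use that the point corepresents the identity functor. Our proof does not assume their results.
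\end{itemize}
We do not treat $n=\infty$, and we prove Theorem \ref{thmD} only for $(\infty,1)$-categories.

\introsub{Philosophy}

In the vocabulary of \cite{Ram}, a statement about algebras belongs to the microcosm, one about a monoidal category to the macrocosm, and one about all bases at once to the metacosm. The metacosm becomes simpler when its higher cells are retained. The functor $C\mapsto C^{\op}$ is then corepresented by the point, so a coherent transformation out of it amounts to a single object. It remains only to recognize this transformation as the Yoneda embedding, and that can be done in the homotopy category.

\introsub{Outline}

Section \ref{sec:fib} recalls fibrations and defines lax symmetric monoidal higher functors. Section \ref{sec:day} constructs the Day functor. Section \ref{sec:meta} proves Theorems \ref{thmB} and \ref{thmA}. Section \ref{sec:macro} deduces Corollary \ref{corC} and recovers Ramzi's theorem. Section \ref{sec:comp} proves Theorem \ref{thmD}. Appendix \ref{sec:app} contains two rigidity statements, and depends only on Section \ref{sec:fib}.

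\introsub{Conventions}

From now on we drop the symbol $\infty$. An $n$-category is a category enriched in $(n-1)$-categories, and a $0$-category is a space; see \cite{Hau} for the comparison with other models. We write $\Cat_n$ for the category underlying $\bCat_n$, and $\Cat=\Cat_1$. A hat indicates large objects, and we apply results about small objects in larger universes without comment.

We write $\Fun$ for the internal hom, $\Nat$ for the space of natural transformations, $\iota_1C$ for the underlying category, and $C^\simeq$ for the space of objects. The superscript $\op$ reverses $1$-cells and $\co$ reverses $2$-cells, so $\B^{\co}(b,b')=\B(b,b')^{\op}$. Operads are as in \cite{HA}, and $\Mul$ denotes a space of operations.

Fix $n\geq1$ and put $\V=\bCat_{n-1}$. Products and adjoints are meant in the enriched sense. A large $n$-category is \emph{cocomplete} if it is locally small and has small weighted colimits. A functor is \emph{cocontinuous} if it preserves them. We use the following standard facts of enriched category theory \cite{Hin20,Hin23,Hei1,Hei2}, in any dimension and universe.
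\begin{itemize}
\item[(E1)] The Yoneda embedding $y_C\colon C^{\op}\to\Fun(C,\V)$ is fully faithful, and the hom from $y_C(c)$ to $X$ is $X(c)$, naturally in $c$ and $X$.
\item[(E2)] Weighted limits and colimits in functor categories are computed pointwise. Weighted colimits commute with each other and are preserved by left adjoints.
\item[(E3)] If $C$ is small and $M$ is cocomplete, restriction along $y_C$ identifies the full subcategory of cocontinuous functors $\Fun(C,\V)\to M$ with $\Fun(C^{\op},M)$. For $f\colon C\to C'$ in $\Cat_n$, restriction $f^*$ has a left adjoint $f_!$, and $f_!y_C\simeq y_{C'}f^{\op}$.
\item[(E4)] In $\Fun([1],\mathbf K)$, the hom from $x\to z$ to $x'\to z'$ is $\mathbf K(x,x')\times_{\mathbf K(x,z')}\mathbf K(z,z')$.
\end{itemize}

\section{Fibrations of higher categories}\label{sec:fib}

This section consists of recollections and a change of variance. We begin with the definitions of \cite[\S5]{Nui}.

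\begin{defn}
Let $p\colon\E\to\B$ be a functor of $(d+1)$-categories. A morphism $x\to x'$ of $\E$ is \emph{cocartesian} if, for all $z$, the map
\begin{equation}\label{eq:cocart}
\E(x',z)\to\E(x,z)\times_{\B(px,pz)}\B(px',pz)
\end{equation}
is an equivalence.

A $0$-cocartesian fibration is a left fibration, and every square between two of them is \emph{strong}. For $d\geq1$, the functor $p$ is \emph{homwise $(d-1)$-cartesian} if each $\E(x,z)\to\B(px,pz)$ is a $(d-1)$-cartesian fibration and the squares given by composition are strong. It is a \emph{$d$-cocartesian fibration} if, in addition, every morphism $px\to b$ has a cocartesian lift starting at $x$. A square between such fibrations is \emph{strong} if it preserves cocartesian morphisms and induces strong squares on homs.

Reversing the cells of all dimensions gives the dual notions. Thus a $d$-cartesian fibration is a homwise $(d-1)$-cocartesian functor with cartesian lifts.
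\pend\end{defn}

The $d$-cocartesian fibrations and strong squares form a subcategory $\Cocart_d$ of $\Fun([1],\Cat_{d+1})$, stable under finite products and base change. Write $\Cocart_d(\B)$ for its fibre over $\B$.

\begin{thm}[{Nuiten, \cite[Theorems A and C]{Nui}}]\label{thm:nuiten}
Let $d\geq0$.
\begin{enumerate}
\item There is an equivalence $\iota_1\Fun(\B,\bCat_d)\simeq\Cocart_d(\B)$, natural in $\B\in\Cat_{d+1}$, which is the identity when $\B$ is a point. Dually, $d$-cartesian fibrations correspond to functors $\B^{\op}\to\bCat_d$.
\item The functor $\Cocart_d\to\Cat_{d+1}$ underlies a $(d+1)$-cartesian fibration of $(d+2)$-categories $\bCocart_d\to\bCat_{d+1}$. The equivalence in (1) refines to a natural equivalence $\Un$ from $\Fun(-,\bCat_d)$ to the functor classified by this fibration.
\end{enumerate}
\end{thm}

We abbreviate the fibre of $\bCocart_{n-1}$ over $C\in\Cat_n$ to $\bCocart(C)$.

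\begin{rmk}\label{rmk:transport}
Naturality in (1) has two consequences. First, a strong map over a fixed base is an equivalence if it is so on each fibre. Second, let $\E\to\B$ classify $G$, and let $f\colon b\to b'$ be a morphism. Pull back along $f\colon[1]\to\B$ and unstraighten the map $\mathrm{const}_{G(b)}\to G|_{[1]}$. This gives a natural transformation $x\to G(f)x$ of functors $\E_b\to\E$, whose components are cocartesian lifts of $f$. We call it \emph{transport}. There is a dual transport for cartesian fibrations.
\pend\end{rmk}

Let $\sL\to\CAT_{n+1}$ be the cartesian unstraightening of $\B\mapsto\iota_1\Fun(\B,\bCAT_n)$. Its objects are pairs $(\B,G)$. A morphism $(\B,G)\to(\B',G')$ is a functor $\phi\colon\B\to\B'$ with a transformation $G\to G'\phi$. The category $\sL$ has finite products, given by
\[ (\B\times\B',G\boxtimes G'),\qquad (G\boxtimes G')(b,b')=G(b)\times G'(b'). \]

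Call a functor of large $(n+1)$-categories an \emph{outer fibration} if it is homwise $(n-1)$-\emph{co}cartesian and has cocartesian lifts. Strong squares of outer fibrations are defined as before.

\begin{lm}\label{lm:outer}
The category of outer fibrations and strong squares is equivalent to $\sL$. An outer fibration $\E\to\B$ corresponds to a functor $\B^{\co}\to\bCAT_n$ with values $\E_b$, which acts on morphisms by cocartesian transport. A strong square corresponds to a transformation whose components are the induced functors on fibres.
\end{lm}
\begin{proof}
Let $(-)^\circ$ reverse all cells of dimension $\geq2$, and $(-)^\tau$ those of dimension $\geq3$. By definition, $p$ is outer exactly when $p^\circ$ is $n$-cocartesian, and $(-)^\circ$ respects strong squares. Theorem \ref{thm:nuiten} therefore identifies outer fibrations over $\B$, naturally in $\B$, with functors $G\colon\B^\circ\to\bCAT_n$. Here $G(b)=\E_b^\circ$.

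The automorphism $(-)^\circ$ of $\CAT_n$ respects internal homs, so it gives an equivalence $(\bCAT_n)^\tau\to\bCAT_n$. Composing $G^\tau$ with it yields a functor on $(\B^\circ)^\tau=\B^{\co}$ with values $\E_b$. These dualities do not reverse $1$-cells, so the remaining assertions follow from naturality and Remark \ref{rmk:transport}.
\end{proof}

\begin{defn}\label{def:lax}
Let $\B$ be a symmetric monoidal large $(n+1)$-category, that is, a commutative monoid in $\CAT_{n+1}$. A \emph{lax symmetric monoidal $(n+1)$-functor} $\B\to\bCAT_n$ is a commutative monoid in $\sL$ lying over $\B$. Equivalently, it is a commutative algebra in the operad
\[ \N_\B^\otimes=\Fin\times_{\CAT_{n+1}^\times}\sL^\times . \]
The colours of $\N_\B$ are the functors $\B\to\bCAT_n$, and its operations are
\[ \Mul(G_1,\dots,G_k;H)=\Nat(G_1\boxtimes\dots\boxtimes G_k,\ H\circ\otimes). \]
Such functors can be restricted along symmetric monoidal functors $\B'\to\B$.
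\pend\end{defn}

\begin{rmk}\label{rmk:usual}
For a $1$-category $B$, this is the usual notion of lax symmetric monoidal functor $B\to\CAT_n$. Indeed, by Theorem \ref{thm:nuiten} such a commutative monoid amounts to a symmetric monoidal functor $\E\to B$ which is a cocartesian fibration, with cocartesian morphisms stable under tensor product. These correspond to lax symmetric monoidal functors by straightening over $B^\otimes$ \cite[\S2.2]{HN}.
\pend\end{rmk}

An $(n+1)$-category $\B$ with finite products is symmetric monoidal, functorially in product-preserving functors. To see this, note that $\iota_1\Fun(\mathbf K,\B)$ has finite products, and so is cartesian monoidal, naturally in $\mathbf K$ and $\B$ \cite[Corollary 2.4.1.9]{HA}. Passing to spaces of objects makes the presheaf represented by $\B$, and hence $\B$, a commutative monoid. We give $\bCat_n$ and $\bCat_n^{\co}$ this structure.

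\section{Cocompletions of lax monoidal functors}\label{sec:day}

We now define the Day functor by its universal property. Fix a symmetric monoidal large $(n+1)$-category $\B$, and write $\N=\N_\B$.

\begin{defn}
A colour of $\N$ is \emph{cocontinuous} if its values are cocomplete and it sends morphisms to cocontinuous functors. An operation between such colours is \emph{cocontinuous} if each of its components is cocontinuous in each variable. These form a suboperad $\N^{\cc}\subset\N$.

A \emph{free cocompletion} is a functor equivalent to the Yoneda embedding of a small $n$-category.
\pend\end{defn}

The result we are after is the following.

\begin{prop}\label{prop:free}
Let $\Oo$ be an operad, and let $A\in\Alg_\Oo(\N)$ take values in small $n$-categories.
\begin{enumerate}
\item Consider the maps $u\colon A\to T$ in $\Alg_\Oo(\N)$ such that $T\in\Alg_\Oo(\N^{\cc})$ and all components of $u$ are free cocompletions. They form a contractible space.
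\item For such a map and any $G\in\Alg_\Oo(\N^{\cc})$, restriction along $u$ is an equivalence
\[ \Map_{\Alg_\Oo(\N^{\cc})}(T,G)\simeq\Map_{\Alg_\Oo(\N)}(A,G). \]
\end{enumerate}
\end{prop}

We need two lemmas. Write $\Fun^{\cc}$ for the full subcategory of functors on a product which are cocontinuous in each variable.

\begin{lm}\label{lm:multi}
If $C_i\to M_i$ are free cocompletions for $1\leq i\leq k$ and $M$ is cocomplete, then $\Fun^{\cc}(\prod_iM_i,M)\to\Fun(\prod_iC_i,M)$ is an equivalence.
\end{lm}
\begin{proof}
The case $k=0$ is trivial. By (E2), $\Fun^{\cc}(M_k,M)$ is closed under pointwise weighted colimits. Currying therefore identifies the source with $\Fun^{\cc}(\prod_{i<k}M_i,\Fun^{\cc}(M_k,M))$. By (E3), $\Fun^{\cc}(M_k,M)\simeq\Fun(C_k,M)$, which is cocomplete. Conclude by induction.
\end{proof}

\begin{lm}\label{lm:nat}
Let $T_1,\dots,T_k,H$ be cocontinuous colours, and let $u_i\colon A_i\to T_i$ be transformations whose components are free cocompletions. Then restriction is an equivalence
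\[ \Mul_{\N^{\cc}}(T_1,\dots,T_k;H)\simeq\Mul_\N(A_1,\dots,A_k;H). \]
\end{lm}
\begin{proof}
Put $S=\boxtimes_iA_i$, $T=\boxtimes_iT_i$ and $H'=H\circ\otimes$. These are functors on $\B^k$, and the $u_i$ give $u\colon S\to T$. Let $\mathbf Q_S\to\B^k$ be the pullback of
\[ \Fun([1],\bCAT_n)\to\bCAT_n\times\bCAT_n \]
along $(S,H')$. Its objects are pairs $(a,\alpha\colon Sa\to H'a)$, and its space of sections is $\Nat(S,H')$. Define $\mathbf Q_T$ in the same way. Let $\mathbf Q_T^{\cc}$ be its full subcategory on the pairs for which $\alpha$ is cocontinuous in each variable.

Precomposing the tautological transformation with $u$ gives a functor $\mathbf Q_T^{\cc}\to\mathbf Q_S$ over $\B^k$. It suffices to show that this functor is an equivalence. It is essentially surjective by Lemma \ref{lm:multi}. By (E4), the hom from $(a,\alpha)$ to $(a',\alpha')$ in $\mathbf Q_T^{\cc}$ is the equalizer of
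\[ \B^k(a,a')\rightrightarrows\Fun(Ta,H'a'),\qquad g\mapsto\alpha'T(g),\quad g\mapsto H'(g)\alpha . \]
Both maps land in the full subcategory $\Fun^{\cc}(Ta,H'a')$. By Lemma \ref{lm:multi}, restriction along $u_a$ identifies this subcategory with $\Fun(Sa,H'a')$. By naturality of $u$, it carries the two maps to the pair whose equalizer is the hom in $\mathbf Q_S$. So the functor is fully faithful.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
We first extend a single colour. Let $\mathbf Y\subset\Fun([1],\bCAT_n)$ have as objects the free cocompletions $C\to M$, as morphisms the squares in which $M\to M'$ is cocontinuous, and all higher cells between these. By (E4) and (E3), its homs are
\[ \Fun(C,C')\times_{\Fun(C,M')}\Fun^{\cc}(M,M')\simeq\Fun(C,C'). \]
So the source functor $\mathbf Y\to\bCat_n$ is an equivalence. Composing with its inverse, we see that every colour $A$ with small values has a map $A\to T$ as in Lemma \ref{lm:nat}.

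Now consider the operad of arrows $\Fun([1],\N^\otimes)\times_{\Fun([1],\Fin)}\Fin$. Let $\mathcal Y$ be the suboperad whose colours are these maps $A\to T$, and whose operations are those with cocontinuous target component. Its spaces of operations are
\[ \Mul_\N((A_i);A)\times_{\Mul_\N((A_i);T)}\Mul_{\N^{\cc}}((T_i);T), \]
which is $\Mul_\N((A_i);A)$ by Lemma \ref{lm:nat}. So the source map identifies $\mathcal Y$ with the full suboperad of $\N$ on the colours with small values. Taking $\Oo$-algebras proves (1).

For (2), a space of natural transformations is a limit over the twisted arrow category \cite[Proposition 5.1]{GHN}. Thus the map in (2) is a limit, over the morphisms $x\to x'$ of $\Oo^\otimes$, of the maps
\[ \Map_{(\N^{\cc})^\otimes}(Tx,Gx')\to\Map_{\N^\otimes}(Ax,Gx') \]
taken over the corresponding morphism of $\Fin$. Each of these is a product of equivalences from Lemma \ref{lm:nat}.
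\end{proof}

For $1$-categories, the next statement is observed in \cite[\S2.3 and the end of \S2.2]{HN}.

\begin{lm}\label{lm:unit}
Suppose that the unit $\mathbf 1$ of $\B$ has a contractible space of endomorphisms. Then $I=\B(\mathbf 1,-)$ has a unique lax symmetric monoidal structure, and it is initial in $\CAlg(\N)$.
\end{lm}
\begin{proof}
The identity of $\mathbf 1$ is a nullary operation with target $I$. The functor $I^{\boxtimes k}$ on $\B^k$ is corepresented by $(\mathbf 1,\dots,\mathbf 1)$. By (E1), inserting the nullary operation in all variables is therefore an equivalence
\begin{equation}\label{eq:unit}
\Mul(I,\dots,I;H)\simeq\Mul(\emptyset;H)=H(\mathbf 1)^\simeq .
\end{equation}
Taking $H=I$ shows that the full suboperad on $I$ is the commutative operad. This gives the unique algebra $I\colon\Fin\to\N^\otimes$.

For general $H$, \eqref{eq:unit} says that each $I\langle0\rangle\to I\langle k\rangle$ is cocartesian over $\Fin$. Since $\langle0\rangle$ is initial in $\Fin$, the section $I$ is a relative left Kan extension of its restriction to $\langle0\rangle$. The fibre of $\N^\otimes$ over $\langle0\rangle$ is contractible, so $I$ is initial by \cite[Proposition 4.3.2.17]{HTT}.
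\end{proof}

From now on $\B=\bCat_n^{\co}$. Here $I(C)=C^{\op}$, and the structure maps of $I$ are the equivalences $C^{\op}\times C'^{\op}\simeq(C\times C')^{\op}$.

\begin{defn}\label{def:day}
The \emph{Day functor} $\sD\in\CAlg(\N^{\cc})$ is the target of the map $y\colon I\to\sD$ given by Proposition \ref{prop:free}.
\pend\end{defn}

Thus $\sD(C)=\Fun(C,\V)$ and $\sD(f)\simeq f_!$. By Lemma \ref{lm:multi}, the structure maps are the external products $(X\boxtimes X')(c,c')=X(c)\times X'(c')$. The unit is the terminal object of $\sD(*)=\V$. By Lemma \ref{lm:unit} and Proposition \ref{prop:free}(2), \emph{$\sD$ is initial in $\CAlg(\N^{\cc})$}.

\section{The metacosmic construction in every dimension}\label{sec:meta}

We first prove the rigidity theorem, and then check that fibrations satisfy its hypothesis. The essential input is Proposition \ref{prop:centre}: the identity functor of the homotopy category of $\Cat_n$ has no endomorphism other than the identity.

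\begin{proof}[Proof of Theorem \ref{thmB}]
By hypothesis, $G$ is a cocontinuous colour. Lemma \ref{lm:nat} and (E1) give equivalences
\[ \Map_{\N^{\cc}}(\sD,G)\simeq\Nat(I,G)\simeq G(*)^\simeq, \]
whose composite is evaluation at the terminal object $1\in\sD(*)$. Let $\eta\colon I\to G$ and $\bar\eta\colon\sD\to G$ correspond to the terminal object $e_*(1)$.

\emph{Step 1: $\bar\eta_C\simeq e_C$ for all $C$.} For an object $c\colon*\to C$, naturality of $\eta$ gives
\[ \eta_C(c)\simeq G(c)e_*(1)\simeq e_C(c_!1)\simeq e_Cy_C(c). \]
Since $e_Cy_C$ is fully faithful, $\eta_C\simeq e_Cy_Ct_C$ for some functor $t_C\colon C^{\op}\to C^{\op}$. For $f\colon C\to C'$ we have
\[ e_{C'}y_{C'}t_{C'}f^{\op}\simeq\eta_{C'}f^{\op}\simeq G(f)\eta_C\simeq e_{C'}f_!y_Ct_C\simeq e_{C'}y_{C'}f^{\op}t_C . \]
Cancelling $e_{C'}y_{C'}$ gives $t_{C'}f^{\op}\simeq f^{\op}t_C$. Proposition \ref{prop:centre}, applied to the functors $t_C^{\op}$, shows that $t_C\simeq\id$. Hence $\bar\eta_Cy_C\simeq e_Cy_C$. Both $\bar\eta_C$ and $e_C$ are cocontinuous, so they are homotopic by (E3).

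In particular $\bar\eta$ is an equivalence. Conversely, any equivalence $\sD\to G$ sends $1$ to a terminal object. So the equivalences $\sD\to G$ correspond to the terminal objects of $G(*)$, and they form a contractible space.

\emph{Step 2: the unit is terminal.} Give $G$ any cocontinuous lax symmetric monoidal structure. This equips $G(*)\simeq\V$ with a tensor product, cocontinuous in each variable, with some unit $U$. By (E3), the functor $-\otimes1$ is $-\times T$, where $T=1\otimes1$. Hence $1\simeq U\otimes1\simeq U\times T$. It follows that $T$ has an object, so $U$ is a retract of $U\times T\simeq1$. Thus $U$ is terminal.

\emph{Step 3: conclusion.} As $\sD$ is initial, there is a unique map $\sD\to G$ in $\CAlg(\N^{\cc})$. It sends the unit $1$ to $U$, so by Step 2 its underlying transformation is $\bar\eta$. Step 1 now proves (2) and (3) for any cocontinuous structure on $G$.

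The space in (1) is the space of pairs consisting of an object $G'\in\CAlg(\N^{\cc})$ and an equivalence of colours $G'\simeq G$. We have just seen that such a $G'$ is initial, and the initial objects form a contractible space containing $\sD$. So the space of pairs is the space of equivalences of colours $\sD\simeq G$. This is contractible by Step 1.
\end{proof}

We turn to fibrations. Let $\pi\colon\E=\bCocart_{n-1}\to\bCat_n$ be the $n$-cartesian fibration of Theorem \ref{thm:nuiten}. Use $\Un$ to identify $\E_C$ with $\Fun(C,\V)$, so that cartesian transport becomes restriction. For $X\in\E_C$, $Z\in\E_{C'}$ and $f\colon C\to C'$, let $\E_f(X,Z)$ be the fibre of $\E(X,Z)\to\Fun(C,C')$ over $f$. Cartesian transport gives an equivalence
\begin{equation}\label{eq:hom}
\E_f(X,Z)\simeq\E_C(X,f^*Z),
\end{equation}
natural in $X$ and $Z$.

\begin{prop}\label{prop:isouter}
The functor $\pi$ is an outer fibration. A morphism $X\to X'$ over $f\colon C\to C'$ is cocartesian if and only if the corresponding map $f_!X\to X'$ is an equivalence. The functor classified by $\pi$ via Lemma \ref{lm:outer} sends $f$ to $f_!$.
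\end{prop}
\begin{proof}
Being $n$-cartesian, $\pi$ is homwise $(n-1)$-cocartesian. In particular, precomposition with a morphism of $\E$ is a strong square. For $Z\in\E_{C''}$, the map \eqref{eq:cocart} is therefore a strong map of fibrations over $\Fun(C',C'')$, and we may test it on fibres. By \eqref{eq:hom}, its fibre over $g\colon C'\to C''$ is
\[ \E_{C'}(X',g^*Z)\to\E_C(X,f^*g^*Z)\simeq\E_{C'}(f_!X,g^*Z), \]
which is precomposition with $f_!X\to X'$. This proves the criterion; for necessity, take $g=\id$. The unit $X\to f^*f_!X$ then provides a cocartesian lift of $f$, so $\pi$ is outer.

Let $F$ be the classified functor. Cocartesian transport gives $\E_{C'}(F(f)X,Z)\simeq\E_f(X,Z)$, naturally in $X$ and $Z$. Together with \eqref{eq:hom}, this makes $F(f)$ left adjoint to $f^*$.
\end{proof}

\begin{prop}\label{prop:products}
The $(n+1)$-category $\E$ has finite products, and $\pi$ preserves them. On fibres, the product functor is $\boxtimes\colon\E_C\times\E_{C'}\to\E_{C\times C'}$. The squares given by the terminal objects and by the product functors are strong squares of outer fibrations.
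\end{prop}
\begin{proof}
By \eqref{eq:hom}, the terminal object of $\E_*$ is terminal in $\E$. The square it defines is trivially strong.

Write $X\boxtimes X'=\mathrm{pr}_1^*X\times\mathrm{pr}_2^*X'$. The projections, followed by cartesian transport, give maps to $X$ and $X'$ in $\E$, naturally in $(X,X')$. For $Z\in\E_A$, they induce a strong map
\[ \E(Z,X\boxtimes X')\to\E(Z,X)\times\E(Z,X') \]
of fibrations over $\Fun(A,C)\times\Fun(A,C')$. By \eqref{eq:hom}, its fibre over $(f,f')$ is
\[ \E_A(Z,f^*X\times f'^*X')\to\E_A(Z,f^*X)\times\E_A(Z,f'^*X'), \]
an equivalence. This proves the first two assertions.

On homs, the product functor is
\[ \E(X,Z)\times\E(X',Z')\to\E(X\boxtimes X',Z)\times\E(X\boxtimes X',Z'). \]
This is a product of two precomposition maps, so it is strong.

It remains to see that products of cocartesian morphisms are cocartesian. By Proposition \ref{prop:isouter}, we must show that the map
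\[ (f\times g)_!(X\boxtimes X')\to f_!X\boxtimes g_!X', \]
adjoint to the external product of the two units, is an equivalence. It is a natural transformation between functors that are cocontinuous in $X$ and in $X'$. By Lemma \ref{lm:multi}, we may take $X=y(c)$ and $X'=y(c')$. The unit $y(c)\to f^*y(fc)$ corresponds to the identity of $fc$, and likewise for $g$. So our map is the map $y(fc,gc')\to y(fc)\boxtimes y(gc')$ corresponding to the pair of identities, which is an equivalence.
\end{proof}

Since $\pi$ preserves finite products, it is a commutative monoid in $\Fun([1],\CAT_{n+1})$. By Proposition \ref{prop:products}, it is a commutative monoid in the subcategory of outer fibrations.

\begin{defn}\label{def:fib}
Let $\sF\colon\bCat_n^{\co}\to\bCAT_n$ be the lax symmetric monoidal $(n+1)$-functor corresponding to this commutative monoid under Lemma \ref{lm:outer}.
\pend\end{defn}

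Thus $\sF(C)=\bCocart(C)$. Products in $\E$ are in particular products in $\Cocart_{n-1}$. So the structure map of $\sF$ sends fibrations $E\to C$ and $E'\to C'$ to $E\times E'\to C\times C'$.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop:isouter}, $\sF$ satisfies the hypothesis of Theorem \ref{thmB} with $e_C=\Un_C$. By Proposition \ref{prop:products}, its structure maps correspond to $\boxtimes$, so it is cocontinuous. Hence the space of maps $\sD\to\sF$ in $\CAlg(\N^{\cc})$ is contractible, and its point is an equivalence with components $\Un_C$. Every equivalence $\sD\simeq\sF$ in $\CAlg(\N)$ has cocontinuous components, so there are no others.
\end{proof}

\section{The macrocosmic construction and the case $n=2$}\label{sec:macro}

We now restrict Theorem \ref{thmA} to the underlying category $\Cat_n$ of $\bCat_n^{\co}$. By Remark \ref{rmk:usual}, it becomes an equivalence of lax symmetric monoidal functors $\Cat_n\to\CAT_n$ in the usual sense.

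Let $C$ be an $\Oo$-algebra in $\Cat_n$. The \emph{Day convolution} on the family $\Fun(C_x,\V)$ is the $\Oo$-monoidal structure whose operations are cocontinuous in each variable, together with an $\Oo$-monoidal refinement of the Yoneda embedding. It exists and is unique by Proposition \ref{prop:free}(1), applied with $\B$ a point.

\begin{proof}[Proof of Corollary \ref{corC}]
Evaluating $I\to\sD\simeq\sF$ on $C$ gives maps of $\Oo$-algebras $C^{\op}\to\sD(C)\simeq\sF(C)$. For any lax symmetric monoidal $G$, the operation $\phi$ acts on $G(C)$ by the composite
\[ \textstyle\prod_iG(C_{x_i})\to G(\prod_iC_{x_i})\xrightarrow{G(C_\phi)}G(C_x). \]
For $G=\sD$ this is cocontinuous in each variable, so $\sD(C)$ is the Day convolution. For $G=\sF$ it is the stated formula.
\end{proof}

The comparison with \cite{Ram} needs two lemmas.

\begin{lm}\label{lm:core}
Over a $1$-category $B$, outer fibrations are the same as $n$-cocartesian fibrations, and their two straightenings agree. If $\E\to B$ classifies $G$, then $\iota_1\E\to B$ is the ordinary cocartesian fibration classifying $\iota_1\circ G$. These identifications are natural in $B$ and $\E$.
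\end{lm}
\begin{proof}
When the homs of $B$ are spaces, both homwise conditions just say that $\E$ is an $n$-category. The two straightenings are natural in $B$ and agree over a point, so they agree by Lemma \ref{lm:squares}. For the same reason, straightening carries the inclusion of ordinary cocartesian fibrations to the inclusion $\Fun(B,\CAT)\subset\Fun(B,\CAT_n)$. On the total categories, in which $B$ varies, the right adjoints of these inclusions are $\E\mapsto\iota_1\E$ and $G\mapsto\iota_1\circ G$. Hence these correspond as well.
\end{proof}

Let $\coCart\subset\Fun([1],\Cat)$ be the category of ordinary cocartesian fibrations and squares preserving cocartesian morphisms.

\begin{lm}\label{lm:aut}
Restriction to the fibre over the point is an equivalence from the space of automorphisms of the operad $\coCart^\times$ over $\Cat^\times$ to the space of automorphisms of $\Cat$.
\end{lm}
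\begin{proof}
Both monoidal structures are cartesian, so the first space is the space of automorphisms of $\coCart$ over $\Cat$ \cite[Corollary 2.4.1.9]{HA}. The projection $\coCart\to\Cat$ is the cartesian fibration classifying $\Fun(-,\Cat)$. Its automorphisms are thus those of this functor, and Lemma \ref{lm:squares} applies.
\end{proof}

Now take $n=2$. Let $\sD_1,\sF_1\colon\Cat\to\CAT$ be obtained by restricting $\sD$ and $\sF$ to $\Cat\subset\Cat_2$ and applying $\iota_1$.

\begin{prop}\label{prop:recover}
The lax symmetric monoidal functors $\sF_1$ and $\sD_1$ are those of \cite[Definitions 3.9 and 3.15]{Ram}. The equivalence of Theorem \ref{thmA} induces the $\Cat$-linear equivalence of \cite[Theorem A]{Ram}.
\end{prop}
\begin{proof}
A $1$-cocartesian fibration over a $1$-category is an ordinary cocartesian fibration. By Lemma \ref{lm:core}, $\sF_1$ is therefore the straightening of $\coCart^\times\to\Cat^\times$. This is Ramzi's definition.

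The functor $\sD_1$ has presentable values, and its transition functors and structure maps preserve colimits in each variable. So it lifts to a lax symmetric monoidal functor with values in presentable modules over $\sD_1(*)$, which is $\Cat$ with its cartesian product. Ramzi's Day functor is the image of $C\mapsto C^{\op}$ under the symmetric monoidal partial left adjoint ``presheaves, tensored with $\Cat$''. Hence $y\colon C^{\op}\to\sD_1(C)$ extends to a $\Cat$-linear monoidal transformation from his functor to $\sD_1$. Its component at $C$ preserves colimits and restricts on $C^{\op}\times\Cat$ to $(c,K)\mapsto y(c)\times K$. So it is the standard equivalence $\Fun(C,\Cat_0)\otimes\Cat\simeq\Fun(C,\Cat)$.

Finally, our equivalence and Ramzi's are both the identity of $\Cat$ at the point. They agree by Lemma \ref{lm:aut}. Their linear structures agree too, being induced by the monoidal ones.
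\end{proof}

\begin{rmk}\label{rmk:two}
We may instead restrict the case $n=2$ to the $2$-category $\bCat_1^{\co}\subset\bCat_2^{\co}$. Functors out of it land in the $2$-category underlying $\bCAT_2$, and on this $2$-category $\iota_1$ is a product-preserving functor to $\bCAT_1$. Composing with $\iota_1$, we get an equivalence $\Fun(C,\Cat)\simeq\coCart_C$ of lax symmetric monoidal $2$-functors $\bCat_1^{\co}\to\bCAT_1$. This is the refinement asked for in \cite[\S5]{Ram}.
\pend\end{rmk}

\section{Agreement of the microcosmic and macrocosmic versions}\label{sec:comp}

In this section operads may be large. For an operad $\mathcal A$, let $\Fib(\mathcal A)$ be the category of $\mathcal A$-monoidal categories with small fibres and $\mathcal A$-monoidal functors. Straightening over $\mathcal A^\otimes$, together with \cite[Proposition 2.4.1.7]{HA}, gives an equivalence
\[ \mu_{\mathcal A}\colon\Alg_{\mathcal A}(\Cat)\simeq\Fib(\mathcal A), \]
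natural in all maps of operads. When $\mathcal A$ is an $\Oo$-monoidal category $C$, this is the microcosmic equivalence.

We view such a $C$ as a map $\Oo^\otimes\to\Cat^\times$. It determines three operads over $\Oo$. Two of them are $\sD_1(C)^\otimes$ and $\coCart_C^\otimes=\sF_1(C)^\otimes$. The third is Lurie's Day convolution $\Fun^\Oo(C,\Cat)^\otimes$ \cite[\S2.2.6]{HA}, characterized by natural equivalences
\begin{equation}\label{eq:lurie}
\Alg_{\Q/\Oo}(\Fun^\Oo(C,\Cat))\simeq\Alg_{\Q\times_\Oo C}(\Cat).
\end{equation}
All three commute with change of operad. They are therefore pulled back from the universal case, where $\Oo^\otimes=\Cat^\times$ and $C$ is the identity. Call the universal operads $\mathcal D^\otimes$, $\coCart^\times$ and $\mathcal L^\otimes$, respectively. Each has fibre $\Cat$ over the terminal category. A \emph{normalized equivalence} between two of them is an equivalence over $\Cat^\times$, together with a homotopy from its restriction to this fibre to the identity.

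Proposition \ref{prop:recover} provides a normalized equivalence $\mathcal D^\otimes\simeq\coCart^\times$. Its pullbacks are the macrocosmic equivalences of \cite[Theorem B]{Ram}. To read their algebras as lax monoidal functors, one has to identify $\mathcal D^\otimes$ with $\mathcal L^\otimes$; compare \cite[Lemma 4.1]{Ram}. Here is the precise form of Theorem \ref{thmD}.

\begin{thm}\label{thm:comp}
The space of normalized equivalences $\mathcal L^\otimes\simeq\mathcal D^\otimes$ is contractible. For an $\Oo$-monoidal category $C$, let
\[ \Psi_C\colon\Fun^\Oo(C,\Cat)^\otimes\simeq\sD_1(C)^\otimes\simeq\coCart_C^\otimes \]
be the resulting equivalence. Then:
\begin{enumerate}
\item On categories of $\Oo$-algebras, $\Psi_C$ induces $\mu_C$.
\item The $\Psi_C$ are the components of a natural equivalence of contravariant functors, from $\Oo$-monoidal categories and lax $\Oo$-monoidal functors to operads over $\Oo$. The functoriality is by restriction on the source and by pullback on the target.
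\end{enumerate}
\end{thm}

We use a Yoneda lemma for categories of algebras, as opposed to spaces of algebras.

\begin{lm}\label{lm:yonalg}
Let $\mathcal X$ and $\mathcal X'$ be operads over $\Oo$. Every transformation of category-valued functors $\alpha_\Q\colon\Alg_{\Q/\Oo}(\mathcal X)\to\Alg_{\Q/\Oo}(\mathcal X')$, natural in the operad $\Q$ over $\Oo$, is homotopic to composition with a map $\mathcal X\to\mathcal X'$ over $\Oo$.
\end{lm}
\begin{proof}
By the Yoneda lemma, some map $\mathcal X\to\mathcal X'$ induces $\alpha$ on spaces of objects. It suffices to show that $\alpha$ is determined by its effect on these spaces.

For a small category $K$, the tensor product of operads $K\otimes\Q$ \cite[\S2.2.5]{HA} satisfies $\Alg_{K\otimes\Q/\Oo}(-)\simeq\Fun(K,\Alg_{\Q/\Oo}(-))$. By Lemma \ref{lm:squares}, $\alpha_{K\otimes\Q}$ is then composition with $\alpha_\Q$, naturally in $K$ and $\Q$. So $\Map(K,\alpha_\Q)$ is the effect of $\alpha_{K\otimes\Q}$ on spaces of objects, naturally in $K$ and $\Q$. These maps determine $\alpha$.
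\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $\Q^\otimes\to\Cat^\times$ classify the $\Q$-monoidal category $C_\Q$. A lift to $\coCart^\times$ is a $\Q$-monoidal functor $E\to C_\Q$ which is a cocartesian fibration at each colour, and whose cocartesian morphisms are preserved by the operations. Unstraightening over $\Q^\otimes$ identifies the category of such lifts with $\Fib(C_\Q)$ \cite[Proposition 4.5]{Ram}. This identification is natural in $\Q$, because unstraightening is. We obtain natural equivalences
\begin{equation}\label{eq:chain}
\Alg_{\Q/\Cat^\times}(\mathcal L)\simeq\Alg_{C_\Q}(\Cat)\xrightarrow{\ \mu\ }\Fib(C_\Q)\simeq\Alg_{\Q/\Cat^\times}(\coCart).
\end{equation}
By Lemma \ref{lm:yonalg}, the composite is induced by an equivalence $\Phi\colon\mathcal L^\otimes\to\coCart^\times$ over $\Cat^\times$. Taking $\Q$ to be the trivial operad, mapping to the terminal category, shows that $\Phi$ is normalized.

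By Lemma \ref{lm:aut}, the normalized equivalences $\mathcal L^\otimes\simeq\coCart^\times$ now form a contractible space. Composing with $\coCart^\times\simeq\mathcal D^\otimes$ proves the first assertion. It also shows that $\Psi_C$ is the pullback of $\Phi$ along $C$. Taking $\Q=\Oo$ in \eqref{eq:chain} gives (1).

For (2), let $\Q$ range over operads over $\Oo$, and let $C$ range over $\Oo$-monoidal categories and lax $\Oo$-monoidal functors. Then
\[ \mu\colon\Alg_{\Q\times_\Oo C}(\Cat)\simeq\Fib(\Q\times_\Oo C) \]
is natural in the pair $(\Q,C)$, by restriction on the left and pullback on the right. For fixed $C$, the two sides are represented by $\Fun^\Oo(C,\Cat)^\otimes$ and $\coCart_C^\otimes$, by \eqref{eq:lurie} and \eqref{eq:chain}, and $\mu$ is represented by $\Psi_C$. The Yoneda lemma now provides the two functors of $C$ and the natural equivalence between them.
\end{proof}

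\appendix
\section{Two rigidity statements}\label{sec:app}

The first statement is the one used in the proof of Theorem \ref{thmB}. It concerns only the homotopy category, and may be useful elsewhere.

\begin{prop}\label{prop:centre}
Suppose given a functor $t_C\colon C\to C$ for each small $n$-category $C$, such that $t_{C'}f\simeq ft_C$ for every $f\colon C\to C'$. Then $t_C\simeq\id_C$ for all $C$.
\end{prop}

A space is \emph{gaunt} if it is discrete. An $n$-category is \emph{gaunt} if its space of objects is discrete and its homs are gaunt. Gaunt $n$-categories form an ordinary category of strict $n$-categories, so a functor between them is determined by its effect on cells \cite{BSP}. The objects of Joyal's category $\Theta_n$ are gaunt, and they are dense in $\Cat_n$ \cite{Rez}.

The next lemma is modelled on the fact that every category is a localization of a poset \cite{BK}.

\begin{lm}\label{lm:gaunt}
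For each $C\in\Cat_n$ there are a gaunt $n$-category $K$ and a functor $q\colon K\to C$ such that $q^*\colon\Map(C,M)\to\Map(K,M)$ is an inclusion of path components for all $M\in\Cat_n$.
\end{lm}
\begin{proof}
By density, $C$ is the colimit of the tautological diagram on $(\Theta_n)_{/C}$. Every small category receives a cofinal functor from a poset \cite[4.2.3.14 and 4.2.3.15]{HTT}. So $C$ is the colimit of a diagram $X\colon J\to\Cat_n$, where $J$ is a poset and each $X(j)$ is gaunt. Let $K\to J$ be the $n$-cocartesian fibration classifying $X$.

The space of objects of $K$ is the discrete space $\coprod_jX(j)^\simeq$. Let $x$ lie over $j$ and $x'$ over $j'$. Then $K(x,x')$ is empty unless $j\leq j'$. In that case it is $X(j')(\bar x,x')$, where $x\to\bar x$ is a cocartesian lift of $j\leq j'$. Hence $K$ is a gaunt $n$-category.

By Theorem \ref{thm:nuiten}, we have, naturally in $M$,
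\[ \Map(C,M)\simeq\Nat(X,\mathrm{const}_M)\simeq\Map_{\Cocart_n(J)}(K,J\times M). \]
The last space is a union of components of $\Map_{/J}(K,J\times M)\simeq\Map(K,M)$. By the Yoneda lemma, this inclusion is precomposition with a functor $q\colon K\to C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:centre}]
Let $c_k$ be the free $k$-cell, for $0\leq k\leq n$. We show by induction that $t_{c_k}\simeq\id$. This is clear for $c_0=*$. For $k\geq1$, the functor $t_{c_k}$ commutes with both inclusions $c_{k-1}\to c_k$, so it fixes the source and the target of the top cell. No other $k$-cell has this source and target. Hence $t_{c_k}$ is the identity.

If $K$ is gaunt, naturality for the maps $c_k\to K$ shows that $t_K$ fixes every cell, so $t_K\simeq\id$. For general $C$, choose $q\colon K\to C$ as in Lemma \ref{lm:gaunt}. Then $t_Cq\simeq qt_K\simeq q$. Since $q^*$ is injective on path components, $t_C\simeq\id$.
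\end{proof}

The second statement is known: it underlies the uniqueness of straightening, compare \cite[Appendix A]{HHLN}. We include a proof of the form we use.

\begin{lm}\label{lm:squares}
The functor $\CAT\to\Fun(\Cat^{\op},\CAT)$ given by $W\mapsto\Fun(-,W)$ is fully faithful. In particular, a natural transformation $\Fun(-,W)\to\Fun(-,W')$ is composition with its value at the point.
\end{lm}
\begin{proof}
Each $\Fun(-,W)$ is right Kan extended from $\Delta^{\op}$, and the nerve $N$ embeds categories into simplicial spaces. So it suffices to show that the functor sending $W$ to the bisimplicial space $\Map([a]\times[b],W)$ is fully faithful.

This functor has a left adjoint: restrict to the diagonal, then apply the localization $L$ from simplicial spaces to categories. Put $Y_a=\Map([a]\times[a],W)$. The counit is $L(r)$, where $r\colon Y\to NW$ restricts along the diagonals $[a]\to[a]\times[a]$. The first projections define $s\colon NW\to Y$ with $rs=\id$. We show that $L(sr)\simeq\id$.

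For $\phi\colon[a]\to[1]$, define maps $h_\phi,h'_\phi\colon[a]\times[a]\to[a]\times[a]$ by
\[ h_\phi(i,j)=\begin{cases}(i,j)&\phi(i)=0,\\(i,\max(i,j))&\phi(i)=1,\end{cases}\qquad
h'_\phi(i,j)=\begin{cases}(i,i)&\phi(i)=0,\\(i,\max(i,j))&\phi(i)=1.\end{cases} \]
They are monotone and natural in $([a],\phi)$, so precomposition defines two maps $Y\times\Delta^1\to Y$. These start at $\id$ and at $sr$, respectively, and end at the same map. Both send $Y_0\times\Delta^1$ to degenerate edges. The localization $L$ preserves finite products, and $Y_0\to LY$ is essentially surjective. So the two maps induce natural equivalences, and $L(sr)\simeq\id$. Thus the counit is an equivalence.
\end{proof}

\end{document}
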